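\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal distance-$d$ coverings of scale-free networks with degree correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many services on communication networks require a server within $d$ hops of every vertex. Numerical work has suggested that placing the servers on hubs ceases to be efficient when degree correlations are assortative. We study this question rigorously for random scale-free networks with degree exponent $2<\gamma<3$ and power-law correlations of either sign and any strength. The minimum fraction of servers is of order $\mu^d d^\theta$, where $\mu$ is the branching rate of the trees hanging from the core of the network and $\theta$ is explicit. The rule in which each vertex selects the highest-degree vertex within its reach is optimal up to a factor independent of $d$. In a range of correlations that includes assortative and disassortative networks, we determine the minimum asymptotically exactly for large $d$. There the ratio of this rule to the optimum tends to $1/(1-\mu)$, and it tends to one if leaves are pruned first.
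\end{abstract}

\maketitle

Mirrors, monitors and immunizing agents are useful only to the part of a network that lies close to them. Their deployment therefore leads to the distance-$d$ covering problem: find a smallest set of servers such that every vertex is at most $d$ hops from one of them. Echenique, G\'omez-Garde\~nes, Moreno and V\'azquez \cite{egmv} proposed a local rule that puts servers on hubs, and ran it on Internet and peer-to-peer maps. They found that the fraction of servers decays exponentially with $d$, and attributed this to the small-world property. They also concluded that targeting hubs is not efficient in assortative networks. Their comparison with the optimum was limited to $d=1$, and so the quality of the rule at larger distances remained open.

Most later work on scale-free networks also treats $d=1$, by simulation and mean-field or cavity methods \cite{na,mssk,mol,zhz}, or by rigorous bounds that hold up to constant factors \cite{ckz,cfr}. The cavity method has been extended to $d=2$ on homogeneous random graphs \cite{hq}. For general $d$, the closest results concern graphs with no cycle shorter than $4d+3$. Amiri and Wiederhake \cite{aw} gave a local algorithm with approximation ratio $O(df)$, where $f$ bounds the edge density obtainable by contracting subgraphs of radius $d$. Lenzen and Wenning \cite{lw} combined leaf pruning with a highest-degree rule to reach $O(d+f^{d/(d+1)})$. This is the best worst-case ratio for deterministic constant-round algorithms on that class, and it diverges with $d$. Coverings of trees are well understood through their relation to packings \cite{mm,abdh}. For scale-free networks, to our knowledge, even the exponential rate of the optimum has not been determined.

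Here we determine the optimum for an ensemble of correlated scale-free networks and compare the algorithms of Refs.~\cite{egmv,lw} with it. Two ingredients come from the study of graph distances. One is the doubly exponential growth of degrees along paths leading to hubs \cite{hhz,dmm}. The other is the subcritical branching process that controls the most remote vertices \cite{fr,bjr,bct}. The main new step is to construct a set of vertices, no two of which can share a server, that is asymptotically as large as the covering.

The networks are defined as follows. Each of $N$ vertices receives an independent weight $w\ge1$ with density $\rho(w)\asymp w^{-\gamma}$, where $2<\gamma<3$. Pairs are joined independently with probability $\min\{1,\kappa(w,w')/N\}$. The kernel $\kappa$ is any continuous symmetric function with
\begin{equation}
\kappa(w,w')\asymp\kappa_0(w,w')=\max(w,w')^{a}\min(w,w')^{\sigma},\qquad a=\min(1,\gamma-\sigma),
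\label{kernel}
\end{equation}
for some real $\sigma$. The symbol $\asymp$ means that the ratio lies between two positive constants. Constants $c,C>0$ depend only on $\rho$ and $\kappa$ and may change between occurrences. Put $\tau=\gamma-1$ and $Af(w)=\int\kappa(w,w')f(w')\rho(w')dw'$. The mean degree at weight $w$ satisfies $cw\le A1\le Cw\ln(ew)$, the logarithm being needed only for $\sigma=\tau$. The mean number of neighbors of weight at least $k$ is
\begin{equation}
A1_{\ge k}(w)\asymp w^\sigma k^{a-\tau},\qquad k\ge w .
\label{up}
\end{equation}
The share of links that go to hubs thus varies as $w^{\sigma-1}$, so the network is disassortative for $\sigma<1$ and assortative for $\sigma>1$. For $0\le\sigma<\tau$, $\kappa_0$ is the kernel of Refs.~\cite{jkm,ksbl}. Our choice of $a$ preserves the degree exponent for larger $\sigma$. We cover only the giant component, since each small component needs a server however large $d$ is.

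We consider two algorithms, in which the servers are the nominated vertices and ties are broken by a random ranking fixed in advance. {\it Local algorithm} \cite{egmv}: Each vertex nominates the vertex of highest degree within distance $d$. {\it Pruned algorithm} \cite{lw}: Delete all leaves, $d$ times in succession. Each remaining vertex $b$ records the height $R_d(b)\le d$ of the tree deleted below it, and nominates the vertex of highest remaining degree within distance $d-R_d(b)$. Let $x_d^{\rm loc}$ and $x_d^{\rm pr}$ be the limits in probability of the number of servers divided by $N$, as $N\to\infty$. Let $x_d^{\rm opt}$ be the supremum of those $x$ for which, with probability tending to one, every covering has at least $xN$ servers.

To state the result, let $q(w)$ be the smallest solution of $q=e^{-A(1-q)}$ with values in $[0,1]$, and let $\mu$ be the largest eigenvalue of the operator $Bf=A(qf)$. We will see that $0<\mu<1$. Define
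\begin{equation}
\sigma_0=\sqrt{\gamma-2},\qquad r=\frac{\tau-a}{\max(\sigma,\sigma_0)}\in(0,1),\qquad \theta=\frac{\ln\mu}{\ln r}.
\end{equation}

{\it Theorem}: For every real $\sigma$, uniformly in $d\ge1$,
\begin{equation}
x_d^{\rm opt}\asymp x_d^{\rm pr}\asymp x_d^{\rm loc}\asymp\mu^d d^{\theta}.
\label{order}
\end{equation}
If moreover
\begin{equation}
\sqrt{\gamma-2}\le\sigma\le(\gamma+1)/2,
\label{window}
\end{equation}
then, as $d\to\infty$,
\begin{equation}
x_d^{\rm opt}\sim\mu^{d+1}Z(\mu^{-d/\tau}),\qquad
\frac{x_d^{\rm pr}}{x_d^{\rm opt}}\to1,\qquad
\frac{x_d^{\rm loc}}{x_d^{\rm opt}}\to\frac1{1-\mu},
\label{exact}
\end{equation}
where $Z$ is the branching-process average in Eq.~(\ref{Z}). If in addition $\rho=\tau w^{-\gamma}$ and $\kappa$ is a constant multiple of $\kappa_0$, then
\begin{equation}
\frac1{1-\mu}\le\frac{\max(1,\sigma)}{\min(1,\sigma+2-\gamma)}.
\label{pure}
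\end{equation}

For $\gamma=2.2$, the exponent of the maps in Ref.~\cite{egmv}, the range (\ref{window}) runs from $\sigma\approx0.45$ to $\sigma=1.6$. Equation (\ref{pure}) then bounds the asymptotic excess of the local algorithm by 25\% for $1\le\sigma\le1.25$, and by 60\% on the whole assortative side of the range. These bounds hold for any mean degree.

The proof takes place on a random tree. Its root has weight density $\rho$, and the children of a vertex of weight $w$ form a Poisson process of intensity $\kappa(w,w')\rho(w')dw'$. The extinction probability is $q(w)$. We use two standard facts \cite{bjr,vdh}: the network converges locally in probability to this tree, and the relative size of its giant component converges to the survival probability. Hence, for a property decided within a fixed radius, the fraction of vertices that lie in the giant component and have the property converges to the probability that the tree is infinite and its root has it. We call this probability the density of the property. We also use the mass-transport principle \cite{al}: when vertices are associated by a rule that does not refer to the root, the density of associated pairs may be counted at either end. We proceed in eight steps.

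({\it i}) {\it Reaching the hubs}. Fix a large $K$, and call a vertex a hub if it has weight above $K$ and infinitely many descendants. Let $p_t(w)$ be the probability that a root of weight $w$ has a hub in generations $0,\dots,t$, and put $F(p)=1-e^{-Ap}$. For $w>K$ we have $p_t=1-q$. For $w\le K$ we have $p_0=0$ and $p_{t+1}=F(p_t)$. In both cases $p_{t+1}\ge F(p_t)$. Define
\[
k_t=K^{r^t},\qquad T=\ln\ln K/|\ln r|,
\]
so that $k_T=e$. Put $\hat k_t=k_t$ if $\sigma\ge\sigma_0$ and $\hat k_t=k_{t-1}$ otherwise.

If $\sigma\ge\sigma_0$, Eq.~(\ref{up}), applied with $\max(k,w)$ in place of $k$, gives $A1_{\ge k}\ge c(w/k^r)^{\sigma(1-r)}$ for $w\ge k^r$. Thus $F(\frac12 1_{\ge k})\ge\frac12 1_{\ge Ck^r}$. If $\sigma<\sigma_0$, then $a=1$ and $F(\frac12 1_{\ge k})\ge ck^{1-\tau}=ck^{-r^2}$ on $[1,2]$. Therefore $AF(\frac12 1_{\ge k})\ge cw/k^{r^2}$, and $F^2(\frac12 1_{\ge k})\ge\frac12 1_{\ge Ck^{r^2}}$. In either case $1-q=\lim F^n(1)\ge\frac12 1_{\ge k}$ for a large constant $k$. For this $k$ we have $A1_{\ge k}\ge cw$, as is seen by integrating over $[k,2k]$ if $\sigma\le\tau$ and over $[kw,2kw]$ otherwise. Consequently
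\begin{equation}
z:=A(1-q)\ge cw,\qquad q=e^{-z}\le e^{-cw}.
\label{q}
\end{equation}
Iterating the same bounds from $p_0\ge\frac12 1_{>K}$ gives $p_t\ge\frac12$ above $Ck_t$, with $t$ even if $\sigma<\sigma_0$. The constant stays bounded because $\sum r^t$ converges. One further application, together with the monotonicity of $p_t$ in $t$, yields
\begin{equation}
1-p_t(w)\le\exp[-c(w/\hat k_t)^c],\qquad w>\hat k_t .
\label{climb}
\end{equation}

For the opposite bound take $\sigma\ge\sigma_0$, which implies $ra\le\sigma$, and let $g_k=\min\{1,(w/k)^\sigma\}$. Separating neighbors heavier and lighter than $w$, we find for $w\le k^r$
\begin{equation}
Ag_k\le Cw^\sigma k^{a-\tau}+Cw^ak^{-\sigma}\int_1^w u^{2\sigma-\tau-1}du\le C(w/k^r)^\sigma .
\label{Ag}
\end{equation}
Indeed, the second term divided by $(w/k^r)^\sigma$ is at most
\[
Cw^{a-\sigma/r}\int_1^w u^{2\sigma-\tau-1}du\le C\int_1^\infty u^{-1-\sigma(1-r)^2/r}du<\infty .
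\]
Thus $F(g_k)\le g_{ck^r}$. Induction from $p_0\le g_K$, combined with Eq.~(\ref{up}) and the preceding lower bounds, gives
\begin{equation}
p_t\asymp g_{k_t},\qquad t\ge1 .
\label{profile}
\end{equation}
For $\sigma<\sigma_0$ the kernel is bounded by a multiple of the one with exponent $\sigma_0$, which has the same $r$. The upper bounds in Eqs.~(\ref{Ag}) and (\ref{profile}) then hold with $\sigma_0$ in place of $\sigma$.

({\it ii}) {\it Hanging trees}. The core is the set of vertices with at least two infinite branches. Since $z\ge c$, an infinite tree almost surely has a core, and each vertex belongs to the finite tree hanging from its nearest core vertex $b$. Let $R(b)$ be the height of that tree. Given the weight of the root, its finite and infinite branches are independent, and the finite ones form a Poisson branching process with mean operator $B$. The probability $e_n(w)$ that they reach depth $n$ satisfies $e_n=1$ for $n\le0$ and $e_{n+1}=1-e^{-Be_n}$ for $n\ge0$.

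Equation (\ref{kernel}) implies $cw^aw'^{-C}\le\kappa\le Cw^aw'^C$. By Eq.~(\ref{q}), $B$ is therefore a self-adjoint Hilbert--Schmidt operator on $L^2(q\rho)$, and $|Bf|\le C\|f\|w^a$. Its kernel is positive, so by the Perron--Frobenius (Jentzsch) theorem $\mu$ is simple and strictly dominant, with eigenfunction $\phi\asymp w^a$. We have $\mu<1$, because
\[
\mu\int\phi(1-q)\rho=\int\phi\,ze^{-z}\rho<\int\phi(1-q)\rho .
\]
We next show that
\begin{equation}
e_n\le B^n1\le Cw\mu^n,\qquad \mu^{-n}e_n(w)\to\psi(w)\asymp w^a .
\label{height}
\end{equation}
The inequalities follow from the bounds just stated. They imply
\[
0\le Be_n-e_{n+1}\le Cw\mu^nBe_n\le Cw^2\mu^{2n}.
\]
These errors are summable after division by $\mu^{n+1}$. Hence $\mu^{-n}e_n$ converges in $L^2(q\rho)$ to a multiple $\psi$ of $\phi$, and the recursion makes the convergence pointwise. The multiple is positive, since $B(w\phi)\le C\phi$ gives $\langle\phi,e_{n+1}\rangle\ge\mu(1-C\mu^n)\langle\phi,e_n\rangle$.

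({\it iii}) {\it Exposed trees}. For a core vertex $b$, let $D(b)$ be its distance to the nearest core vertex of weight above $K$. At the root this is the first generation that contains a hub. Write $P_c$ and $E_c$ for probability and expectation restricted to, but not conditioned on, the event that the root is in the core. We claim that for some $\lambda<\mu$
\begin{equation}
P_c(D>T+n\mid w)\le C\lambda^n,\qquad n\ge0 .
\label{tail}
\end{equation}
By Eq.~(\ref{climb}), $p_t\ge\eta(1-q)$ for $t\ge T+2$ and some constant $\eta>0$. The ratio $(1-e^{-\eta z})/(1-e^{-z})$ increases with $z$. Each step therefore improves $\eta$ to at least $(1-e^{-\eta z_0})/(1-e^{-z_0})$, where $z_0=\inf z>0$, and any fixed $\eta<1$ is reached in a bounded number of steps. From then on $s_t=1-q-p_t$ satisfies
\[
s_{t+1}\le e^{-Ap_t}As_t\le q^\eta As_t .
\]
It follows that $As_t\le Cw\mu_\eta^{t-T}$, where $\mu_\eta$ is the norm of $q^{\eta/2}Aq^{\eta/2}$ on $L^2(\rho)$. Dominated convergence in the Hilbert--Schmidt norm gives $\mu_\eta\to\mu$ as $\eta\to1$, so we can arrange that $\lambda=\mu_\eta^2<\mu$. A root in the core has two infinite branches, and both must avoid the hubs. Hence $P_c(D>t+1\mid w)\le q^\eta(As_t)^2/2$, which proves Eq.~(\ref{tail}).

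In the other direction, take $t=\lfloor T\rfloor-M$. By step ({\it i}), both $\int p_t\rho$ and $\sup_{w\le2}Ap_t$ tend to zero as $M$ grows, uniformly in $K$. The first fact shows that $D-T$ is bounded in probability. The second shows that, for a large constant $M$, a root of weight at most $2$ has two infinite branches and $D>t$ with probability at least $c$. Therefore
\begin{equation}
Z(K):=E_c\big[\psi(w)\mu^{-D}\big]\asymp\mu^{-T}=(\ln K)^\theta .
\label{Z}
\end{equation}
Moreover, $w\mu^{T-D}$ has a bounded moment of some order greater than one under $P_c$, so it is uniformly integrable.

Call a core vertex {\it exposed} if $D+R>d$, and let $y_d(K)=E_c\,e_{d+1-D}(w)$ be the density of such vertices. Put $J=\max(D+R-d,0)$. For $\ln K\asymp d$, Eq.~(\ref{height}) and uniform integrability give $y_{d+m}\sim\mu^{d+m+1}Z(K)$, uniformly in $m\ge0$. Thus
\begin{equation}
y_d(K)\sim\mu^{d+1}Z(K)\asymp\mu^dd^\theta,\qquad E_cJ=\sum_{m\ge0}y_{d+m}(K)\sim\frac{y_d(K)}{1-\mu}.
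\label{y}
\end{equation}
We call a quantity, or a set with that density, {\it negligible} if it is $o(\mu^dd^\theta)$.

Condition now on $w$ and on the infinite branches. By Eq.~(\ref{height}), both $J$ and the number of vertices of the hanging tree deeper than $d-D$ have mean at most $Cw\mu^{d-D}$. This has two consequences.

(A) For $\ln K\asymp d$, an event of vanishing probability that is determined by $w$ and the infinite branches contributes negligibly to $y_d$ and to $E_cJ$.

(B) For every large $K$, the vertices with no core vertex of weight above $K$ within distance $d$ have density at most $C\mu^d(\ln K)^\theta$. This is negligible for $K=k_*:=e^{\sqrt d}$.

({\it iv}) {\it Cost of the algorithms}. Fix $0<\varepsilon<\frac12$ and let $K_\pm=\mu^{-(1\pm\varepsilon)d/\tau}$. Reveal the tree one generation at a time until a vertex of weight above $K$ appears. Its number of children with infinite descent is Poisson with mean $z\ge cK$. Except with probability $e^{-cK}$, one of the nearest vertices of weight above $K$ is therefore a core vertex with at least $cK$ core neighbors. These exceptions are negligible for $K=K_+$ and for $K=k_*$, and we omit them in this step.

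Take $K=K_+$. Vertices of degree at least $cK_+$ have density at most $K_+^{-\tau+o(1)}$, which is negligible. In the pruned algorithm every unexposed core vertex nominates one of them, because $R_d\le R$. A vertex outside the core survives the pruning only if its finite branches reach depth $d$, and such vertices have density at most $C\mu^d$. Only the exposed vertices remain, and each nominates one server. Hence
\begin{equation}
x_d^{\rm pr}\le[1+o(1)]\,y_d(K_+).
\label{upr}
\end{equation}

In the local algorithm, by (B), all but a negligible set of vertices nominate a vertex of degree at least $ck_*$. Vertices of such degree outside the core have density at most $\exp(-k_*^c)$. For $w\le\sqrt{k_*}$ this is a Poisson tail bound, and for larger $w$ it holds because the probability of lying outside the core is $(1+z)e^{-z}$. It remains to count the core servers of degree below $cK_+$. Such a server is nominated from some depth $j$ below a core vertex $b$, with $d-D(b)<j\le R(b)$. It is the best core vertex within distance $d-j$ of $b$, so the pair $(b,j)$ determines it. There are at most $J(b)$ values of $j$, and therefore
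\begin{equation}
x_d^{\rm loc}\le[1+o(1)]\,y_d(K_+)/(1-\mu).
\label{uloc}
\end{equation}

({\it v}) {\it A lower bound for every covering}. Now take $K=\mu^{-(1-\varepsilon)d/\chi}$, where $\chi=\tau$ in the range (\ref{window}) and $\chi=4/[r(1-r)]$ outside it. For a core vertex $b$ put $t=D(b)-1$. Call $b$ {\it regular} if $T/2\le t\le2T$ and every core vertex at distance $i\le t$ from $b$ has weight at most $d\hat k_{t-i}$. By Eq.~(\ref{climb}), the probability that generation $i$ contains a heavier vertex while no hub appears up to generation $t$ is at most $e^{-cd^c}$. Summing over $i$ and $t$ and using (A), we see that irregular vertices contribute negligibly to $y_d$ and $E_cJ$.

Two distinct regular exposed vertices $b,b'$ {\it conflict} if their distance $n$ is at most $t+t'$. We claim that the density of vertices involved in a conflict is at most
\begin{equation}
\mu^{2d}K^\chi e^{o(d)}=\mu^{(1+\varepsilon)d}e^{o(d)} .
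\label{conflict}
\end{equation}
There are $O(\ln^3d)$ choices of $t,t',n$, and we fix one. Split the path from $b$ to $b'$ at distance $i=\min(t,n)$ from $b$. The path lies in the core, so its two parts obey the weight bounds of $b$ and $b'$, respectively. Call any path that obeys these bounds admissible. By the Poisson property, the branches off a specified path are independent. Its ends carry finite branches of depths $d-t$ and $d-t'$ with probability $e_{d-t}(w_b)e_{d-t'}(w_{b'})$. This is at most $\mu^{2d}e^{o(d)}$, because $t,t'\ge T/2$ limits both weights to $e^{O(\sqrt d)}$. It is enough to show that the mean number of admissible paths from the root is at most $K^\chi e^{o(d)}$.

For general $\sigma$, each bound $d\hat k_j$ is used at most twice along the path, and $A1\le Cw^2$. The mean number is thus at most $\prod_{0\le j\le2T}(Cd^2\hat k_j^2)^2\le e^{o(d)}K^{4/[r(1-r)]}$, as required.

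In the range (\ref{window}) we need the sharp count. There $a\ge\tau/2$, and $\beta=\max(\tau/2,\tau-\sigma)$ satisfies
\begin{equation}
a+\beta\ge\tau,\qquad\sigma+\beta\ge\tau,\qquad\beta\le a,\qquad ra\le\tau-\beta .
\label{beta}
\end{equation}
The third inequality uses $r<1$. The fourth is $ra\le\sigma$ when $\sigma\le\tau/2$, and otherwise follows from $ra=a(\tau-a)/\sigma\le\tau^2/(4\sigma)$. Define $G_j(w)=k_j^{\tau-\beta}w^\beta$ for $w\le dk_j$ and $G_j=0$ beyond. By the first two inequalities, $\kappa_0(w,u)u^{\beta-\tau}$ is nondecreasing in $u$. Since $\ln K=O(d)$, this gives
\[
AG_{j+1}(w)\le d^C\kappa_0(w,k_{j+1}).
\]
Next, $\kappa_0(w,k_{j+1})\le k_j^{\tau-\beta}w^\beta$ on $[1,k_j]$. There is equality at $w=k_j$, and the inequality extends down to $k_{j+1}$ because $\beta\le a$. It holds at $w=1$ because $ra\le\tau-\beta$, and both sides are pure powers on $[1,k_{j+1}]$. We conclude that $AG_{j+1}\le d^CG_j$ for $w\le dk_j$.

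As $G_t\ge1$ on the allowed weights of $b$, the endpoints of the first part of the path have intensity at most $d^{Ci}G_{t-i}\,\rho$. The same bound applies from the other end, because $\kappa$ is symmetric. The mean number of admissible paths is then at most
\[
d^{Cn}\int G_{t-i}\,G_{t'-n+i}\,\rho\le e^{o(d)}K^\tau .
\]
Here we used $n=O(\ln d)$, the Cauchy--Schwarz inequality, and $\int G_j^2\rho\le d^Ck_j^\tau$, which holds since $2\beta\ge\tau$. This proves Eq.~(\ref{conflict}).

Call $b$ {\it isolated} if it is regular, exposed and free of conflicts. Isolated vertices have density $[1-o(1)]y_d(K)$. Below each of them, mark the heaviest vertex at depth $d-t$. Two marked vertices are at distance $2d-t-t'+{\rm dist}(b,b')>2d$, so each needs a server of its own.

To transfer this packing to the finite network, observe that the marks are decided within a bounded radius once the core is known. Replace membership in the core by survival under $m$ rounds of leaf deletion, and erase any mark that has another within distance $2d$. This rule is local and gives a packing in any graph. On the tree it converges pointwise to the original rule as $m\to\infty$. Letting first $N\to\infty$ and then $m\to\infty$, we obtain
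\begin{equation}
x_d^{\rm opt}\ge[1-o(1)]\,y_d(K).
\label{low}
\end{equation}
Equations (\ref{y})--(\ref{uloc}) and (\ref{low}) prove Eq.~(\ref{order}) for large $d$. The remaining values of $d$ follow because $x_d^{\rm opt}$ is nonincreasing.

({\it vi}) {\it Matching the bounds}. Assume from now on that Eq.~(\ref{window}) holds, so that Eq.~(\ref{low}) has $K=K_-$. We show that $Z(K_-)/Z(K_+)\to1$ when $d\to\infty$ and then $\varepsilon\to0$. Let $p_t,k_t,T$ refer to $K_+$, and let $p_t^-,k_t^-$ refer to $K_-$. Put $\pi_t=p_t^--p_t\ge0$ and $\delta_t=\sup_w\pi_t/p_t$. At $t_0=\lceil T-\ln\varepsilon/\ln r\rceil$ we have $k_{t_0}/k_{t_0}^-\le e^2$. Equation (\ref{profile}) then gives $\delta_{t_0}\le C$, independently of $\varepsilon$.

Let $t\ge t_0$. For $w\le K_-$ the recursion gives $\pi_{t+1}\le e^{-Ap_t}A\pi_t$. For $w>K_-$, Eq.~(\ref{climb}) gives $\pi_{t+1}\le1-p_{t+1}=o(1)$ uniformly. Since $-(1-p)\ln(1-p)\le p-p^2/2$, we obtain for all $w$
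\begin{equation}
\pi_{t+1}\le\delta_t\,(p_{t+1}-p_{t+1}^2/2)+o(1)\,p_{t+1}.
\label{pi}
\end{equation}
This implies $\delta_{t+1}\le\delta_t+o(1)$, and we claim that it also implies
\[
\delta_{t+2}\le(1-c)\delta_t+o(1).
\]
For $w>k_{t+2}$ we have $p_{t+2}\ge c$, and it suffices to apply Eq.~(\ref{pi}) one step later. For $w\le k_{t+2}$, Eqs.~(\ref{up}), (\ref{Ag}) and (\ref{profile}) give $A(p_{t+1}^2)\ge cA1_{\ge k_{t+1}}\ge cAp_{t+1}$. Applying $A$ to Eq.~(\ref{pi}) then yields
\[
\pi_{t+2}\le[(1-c)\delta_t+o(1)]\,e^{-Ap_{t+1}}Ap_{t+1}\le[(1-c)\delta_t+o(1)]\,p_{t+2}.
\]

The number of steps $T-t_0$ diverges as $\varepsilon\to0$. Hence, for each fixed $M$, $\delta_t$ tends to zero for $|t-T|\le M$ in the stated order of limits. The distances $D_\pm$ associated with $K_\pm$ satisfy
\[
P_c(D_-\ne D_+)\le P_c(|D_--T|>M)+\sum_{|t-T|\le M}\delta_t ,
\]
and the first term is small for large $M$. By uniform integrability, $Z(K_-)/Z(K_+)\to1$. Since $Z$ is monotone, Eqs.~(\ref{upr}) and (\ref{low}) give the first two statements of Eq.~(\ref{exact}).

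({\it vii}) {\it The ratio of the local algorithm}. We first show that all but a negligible set of vertices nominate a vertex at distance exactly $d$. Let $W$ be the largest weight within distance $d-1$ of the root. By (B) we may assume $W\ge k_*$. Choose $\alpha>0$ with $r(1+\alpha)<1$. The following two statements fail with probability at most $\exp(-k_*^c)$.

First, in each generation $i<d$ whose largest weight $W_i$ is at least $k_*$, the heaviest vertex has a child of degree at least $cW_i^{1+\alpha}$. Indeed, by Eq.~(\ref{up}), its number of children heavier than $W_i^{1+\alpha}$ is Poisson with mean at least $cW_i^{\sigma[1-r(1+\alpha)]}$, and the degree of such a child obeys a Poisson tail bound. Second, for each $m=k_*,2k_*,4k_*,\dots$, no path from the root with length below $d$ and all weights at most $m$ ends at a vertex with more than $m^{1+\alpha/2}$ children. Indeed, the mean number of such paths is at most $d(Cm^2)^de^{-m}$.

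Take $W\le m<2W$. All degrees within distance $d-1$ are then at most $(2W)^{1+\alpha/2}+1$, while some degree within distance $d$ is at least $cW^{1+\alpha}$. The nominee is thus at distance exactly $d$, and its degree is at least $ck_*$.

Now let $K=K_-$. Isolated vertices carry all but a negligible part of $E_cJ$. This follows from (A), Eq.~(\ref{conflict}), and $J\le d+\max(D+R-2d,0)$, where the last term has mean $O(\mu^{2d}d^\theta)$. Below each isolated $b$ choose one vertex at each of the $J$ depths $j=d-t,\dots,R$. Vertices chosen below different $b$ are more than $2d$ apart, so each server is nominated by at most $2d+1$ chosen vertices. Discard the negligible set found above. Discard also the chosen vertices whose nominees lie outside the core, which are negligible by the bound $\exp(-k_*^c)$ in step ({\it iv}). Each remaining vertex at depth $j$ nominates a core vertex at distance exactly $d-j$ from $b$, so these nominees are all different. Hence
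\[
x_d^{\rm loc}\ge[1-o(1)]\,y_d(K_-)/(1-\mu).
\]
With Eq.~(\ref{uloc}) and step ({\it vi}), this completes the proof of Eq.~(\ref{exact}).

({\it viii}) {\it Pure power laws}. Let $h=wz'(w)$. Differentiation of $z=A(1-q)$ gives $0<h\le\max(1,\sigma)z$. By homogeneity we also have
\[
z(w)=\tau w^{a+\sigma-\tau}\int_{1/w}^\infty\kappa(1,u)[1-q(wu)]u^{-\gamma}du .
\]
Differentiating this form and dropping the positive boundary term gives $h\ge(a+\sigma-\tau)z+Bh$. The scalar product with $\phi$ yields $1-\mu\ge(a+\sigma-\tau)/\max(1,\sigma)$. This is Eq.~(\ref{pure}), and the theorem is proved.

These results bear on the choice between centralized and distributed designs. For large $d$ an efficient covering contains both. The vertices of weight above $K_+$ reach all but an exponentially small fraction of the giant component, yet their number is negligible in comparison with the optimum. Almost the whole cost comes from rare, deep hanging trees, each of which receives one server. These trees set the exponential rate $\mu$, while the short distances through the hubs enter only in the factor $d^\theta$. The local algorithm pays for every exposed level of a tree, and there are on average $1/(1-\mu)$ such levels. Pruning reduces this to one payment per tree. Neither algorithm needs to know $\gamma$, $\sigma$ or $\mu$.

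It also follows that the mean fraction $\langle n\rangle$ of the network within reach of a server vanishes as $N\to\infty$, for every fixed $d$ and every $\sigma$. Local convergence leaves only $o(N^2)$ pairs of vertices within distance $d$, whereas by Eq.~(\ref{order}) every covering has a number of servers proportional to $N$. The transition in $\langle n\rangle$ at a finite distance reported in Ref.~\cite{egmv} therefore does not occur in this ensemble, and disassortativity alone is not sufficient to produce it.

Finally, the theorem concerns locally treelike random networks, with $N\to\infty$ taken before $d\to\infty$. It gives no rate of convergence in Eq.~(\ref{exact}), and it does not contradict the measurements at $d=1$ in Ref.~\cite{egmv}. Outside the range (\ref{window}), which we do not claim to be maximal, the optimum is determined up to a constant factor. Within this setting, however, no degree of assortativity makes the loss from targeting hubs grow with $d$, and throughout the range (\ref{window}) targeting hubs after pruning leaves is asymptotically optimal.

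\end{document}
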